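\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\n}{\mathbf n}
\newcommand{\R}{\mathbb R}
\newcommand{\curl}{\operatorname{curl}}

\title{Harmonic Boundary Value Correction for the Boundary Element Method:
Optimal Order on Flat Panels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a boundary element method for the Dirichlet Laplace problem in a
smooth three-dimensional domain that has optimal order for every polynomial
degree, although all its singular integrals are taken over flat panels of
diameter at most \(h\). The \(P_k/P_{k-1}\) Dirichlet and flux unknowns on a
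panel determine a harmonic polynomial, and the boundary condition is imposed on
this polynomial. The surrogate surface may lie inside, outside or across the
boundary, at a distance of any fixed multiple of \(h\). Voxel surfaces and
arbitrarily cut level-set surfaces are admissible. Above a mesh-independent
penalty threshold the system is symmetric positive definite. For solutions in
\(H^{k+3/2}(\Omega)\), the energy error is \(O(h^{k+1/2})\) and the error at
interior points is \(O(h^{2k+1})\). These are the orders of Galerkin's method on
the exact surface. The first-order correction of Burman, Hansbo and Larson
reaches the energy order with an interior offset of size \(h^{(k+1)/2}\). We show
that their restriction is intrinsic to that correction, and that no stable method
keeps the energy estimate with an exterior offset of larger order than \(h\).
\end{abstract}

\section{Introduction}

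\paragraph{Flat Panels and the Main Idea}
High-order boundary element methods on a curved domain usually require curved
panels, and with them singular quadrature on curved surfaces. Boundary value
correction avoids this by keeping a polyhedral surrogate \(\Gamma_h\) and
changing the boundary condition. The model problem is
\begin{equation}\label{eq:pde}
-\Delta u=0\quad\text{in }\Omega,\qquad u=g\quad\text{on }\Gamma:=\partial\Omega,
\end{equation}
where \(\Omega\subset\R^3\) is a bounded domain with smooth boundary and outward
normal \(\n\), and \(g\in H^{1/2}(\Gamma)\).

Burman, Hansbo and Larson \cite{BHL26} impose \(w+\rho\lambda\approx g\), where
\(w\) and \(\lambda\) are the trace and flux on \(\Gamma_h\) and \(\rho\) is the
offset along the panel normal. They assume an interior surrogate, a penalty
\(\gamma\simeq h^{-1}\) with \(\gamma\delta_h\le c_0<4\), where
\(\delta_h=\|\rho\|_{L^\infty}\), and uniform operator, overlap and trace bounds.
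For \(P_k/P_{k-1}\) elements they then bound the trace error by
\begin{equation}\label{eq:old}
C\big(h^{k+1/2}\|u\|_{H^{k+3/2}(\Omega)}+\gamma^{1/2}\delta_h^2\|u\|_{H^3(\Omega)}\big).
\end{equation}
This is optimal up to \(k=3\) if \(\delta_h\simeq h^2\), and only for \(k=1\) if
\(\delta_h\simeq h\). Higher-order corrections, exterior surrogates and
unrestricted cut meshes are left open there.

On a flat panel, the Laplace equation expresses every normal derivative through
tangential derivatives of \(w\) and \(\lambda\). The existing unknowns therefore
determine a correction of full order. The difficulty is stability, since
extrapolation over a distance comparable to \(h\) is not a small perturbation. We
penalise the differences between the harmonic polynomials of neighbouring panels.
Functions with a small penalty vary on a scale much longer than \(h\), and for
such functions the gap is a small perturbation after all.

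\paragraph{Contributions}
The method has the unknowns and dense matrices of \cite{BHL26}, up to a sign, and
a different sparse part. Theorem~\ref{thm:main} improves on \eqref{eq:old} in
four ways.
\begin{enumerate}
\item The geometry term disappears. The error is \(Ch^{s-1}\|u\|_{H^s(\Omega)}\)
for every \(k\ge1\) and \(1\le s\le k+3/2\), whenever the surrogate is within
\(C_\rho h\) of \(\Gamma\). The constant \(C_\rho\) is arbitrary.
\item The surrogate may lie on either side of \(\Gamma\). The solution need not
have a harmonic continuation.
\item No uniform Lipschitz character is required, and no operator, ray-overlap or
trace bound is assumed. The discrete normals need not approximate \(\n\), and cut
panels may be arbitrarily degenerate.
\item The form is symmetric, and the potential converges with order \(2k+1\) at
interior points.
\end{enumerate}
In exchange, the penalty parameter has to exceed a threshold, and the exact normal
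and the Jacobian of the closest-point map enter some nonsingular local integrals.

\paragraph{Related Work}
The closest work is \cite{BHL26}, which builds on the penalised Calder\'on
formulation of \cite{BBS19}. For curved panels of degree \(\ell\) and densities of
degree \(k-1\), Faria, Marchand and Montanelli \cite{FMM25} prove the pointwise
bound \(h^{2k+1}+h^{\ell+1}\) for the single-layer formulation. That bound needs
\(\ell\ge2k\) for the order obtained here with \(\ell=1\).

For finite elements, boundary value correction goes back to \cite{BDT72}.
Corrections of high order are analysed in
\cite{BHL18,CPBG19,ACS22,CLS23,BMPP22,BHL26b}, often under a smallness condition
on \(\delta_h/h\). The Gap-SBM \cite{CLLS25} extends two-dimensional finite element
functions into the gap and obtains optimal \(L^2\) estimates from a symmetric
form. Our edge terms serve a similar purpose. Our jump penalty is a ghost penalty
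\cite{Bur10}, in the volume form used in \cite{LO19}. Extension of Cauchy data by
means of the differential equation is standard in difference potential methods;
see \cite{Lud17}. Local harmonic polynomials have been used to evaluate singular
and nearly singular layer potentials in \cite{PFT17,ZV21}.

\paragraph{Paper Organisation}
Section~\ref{sec:bie} recalls the integral identities and Section~\ref{sec:method}
defines the method. Stability and convergence are proved in
Section~\ref{sec:analysis}, and lower bounds in Section~\ref{sec:sharp}.
Section~\ref{sec:conclusion} discusses the scope of the results. Two supporting
estimates are proved in Appendix~\ref{sec:app}.

\section{Boundary Integral Formulation}\label{sec:bie}

Let \(\Omega_h\) be the interior of a finite union of closed tetrahedra, and let
\(\mathcal T_h\) be a conforming triangulation of \(\Gamma_h=\partial\Omega_h\) by
closed flat panels. The outward normal is \(\n_h\), with value \(\n_T\) on the
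panel \(T\). An edge may belong to more than two panels. We orient \(\partial T\)
by \(\n_T\); each edge is then traversed equally often in both directions. We
write \(\langle\cdot,\cdot\rangle\) for the \(L^2(\Gamma_h)\) product and
\(\|\cdot\|_A\) for the \(L^2\) norm on a set \(A\).

\subsection{Potentials and Operators on a Polyhedron}

Let \(G(x)=1/(4\pi|x|)\). In this section \(\lambda,\mu\) are panelwise smooth,
and \(w,v\) are continuous and panelwise smooth. Put
\[
\Psi_{SL}\lambda(x)=\int_{\Gamma_h}G(x-y)\lambda(y)\,dS_y,\qquad
\Psi_{DL}w(x)=\int_{\Gamma_h}\partial_{\n_h(y)}G(x-y)\,w(y)\,dS_y,
\]
and \(\mathcal U(\lambda,w)=\Psi_{SL}\lambda-\Psi_{DL}w\). For \(x\in\Gamma_h\) the
same integrals define \(V\lambda\) and \(Kw\), and \(K'\) is the adjoint of \(K\).
With \(\curl_hw=\n_h\times\nabla w\), the hypersingular form is
\(\langle Dw,v\rangle=\langle V\curl_hw,\curl_hv\rangle\). For
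\(\mu\in L^2(\Gamma_h)\) and \(\phi\) in the completion of \(C_c^\infty(\R^3)\)
under \(\|\nabla\phi\|_{\R^3}\),
\begin{equation}\label{eq:V}
\langle\mu,\phi\rangle=\int_{\R^3}\nabla\Psi_{SL}\mu\cdot\nabla\phi,\qquad
\|\mu\|_V:=\langle V\mu,\mu\rangle^{1/2}=\|\nabla\Psi_{SL}\mu\|_{\R^3}
=\sup_\phi\frac{\langle\mu,\phi\rangle}{\|\nabla\phi\|_{\R^3}}.
\end{equation}
Apply Stokes' theorem on each panel. The edge terms cancel, and we obtain, for
smooth vector fields \(\Phi\),
\begin{equation}\label{eq:stokes}
\langle\curl_hw,\Phi\rangle=-\langle w,\n_h\cdot\curl\Phi\rangle,\qquad
\nabla\Psi_{DL}w=\curl\Psi_{SL}\curl_hw\quad\text{off }\Gamma_h.
\end{equation}

\subsection{The Symmetric Calder\'on Identity}

The exterior (upper sign) and interior (lower sign) Cauchy data of
\(\mathcal U(\lambda,w)\) are
\begin{equation}\label{eq:jump}
V\lambda-Kw\mp\tfrac12w\qquad\text{and}\qquad K'\lambda+Dw\mp\tfrac12\lambda;
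\end{equation}
see \cite{Ste08,SS11}. These formulas need no Lipschitz charts. The jump relations
are local at interior points of panels, all gradients have at most logarithmic
singularities at edges, and \eqref{eq:stokes} identifies
\(-\partial_{\n_h}\Psi_{DL}w\) with \(Dw\).

For \(X=(\lambda,w)\) and \(Y=(\mu,v)\), define
\begin{align*}
\mathcal S_h(X,Y)&=\langle V\lambda,\mu\rangle-\langle Kw,\mu\rangle
-\langle Kv,\lambda\rangle-\langle Dw,v\rangle,\\
\omega_h(X,Y)&=\langle w,\mu\rangle-\langle\lambda,v\rangle.
\end{align*}
The symmetric form \(\mathcal S_h\) is the Calder\'on form of \cite{BBS19,BHL26}
with \(v\) replaced by \(-v\). As an argument of \(\mathcal S_h\), \(\omega_h\) or
\(\mathcal U\), a function \(z\) stands for its Cauchy data
\((\partial_{\n_h}z,z|_{\Gamma_h})\).

If \(z\) is harmonic near \(\overline{\Omega_h}\), Green's formula gives
\(\mathcal Uz=z\) in \(\Omega_h\) and \(\mathcal Uz=0\) outside. If
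\(G_{x_0}=G(\cdot-x_0)\) with \(x_0\in\Omega_h\), it gives \(\mathcal UG_{x_0}=0\)
in \(\Omega_h\). Since \(\omega_h(G_{x_0},Y)=\mathcal UY(x_0)\), we deduce from
\eqref{eq:jump} that
\begin{equation}\label{eq:calderon}
\mathcal S_h(z,Y)=\tfrac12\omega_h(z,Y),\qquad
\mathcal S_h(G_{x_0},Y)=\tfrac12\omega_h(G_{x_0},Y)-\mathcal UY(x_0).
\end{equation}

\section{Harmonic Boundary Value Correction}\label{sec:method}

\subsection{Surrogate Geometry and the Harmonic Extension}

\paragraph{Admissible Surrogates}
Let \(d\) be the signed distance to \(\Gamma\), negative in \(\Omega\), and let
\(p(x)=x-d(x)\nabla d(x)\) be the closest-point map. Put \(\Omega^t=\{d<t\}\) and
\(\Sigma_t=\{|d|<t\}\). For fixed positive constants \(C_\rho,C_1,c_1\), we assume:
\begin{itemize}
\item[(G1)] \(\Omega^{-C_\rho h}\subset\Omega_h\subset\Omega^{C_\rho h}\).
\item[(G2)] A ball of radius \(h\) meets at most \(C_1\) panels.
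\item[(G3)] Each panel \(T\) lies in a triangle or tetrahedron \(\widehat T\) of
diameter at most \(h\) and inradius at least \(c_1h\), measured in its own
dimension. The \(\widehat T\) belong to one conforming simplicial complex.
\end{itemize}
The choice \(\widehat T=T\) covers the shape-regular, uniformly Lipschitz
surrogates of \cite{BHL26}, as well as boundaries of unions of voxels. If
\(\Gamma_h\) is the zero set of a piecewise linear level-set function on a
shape-regular quasiuniform tetrahedral mesh, we take \(\widehat T\) to be a
tetrahedron containing \(T\). There is then no restriction on the cuts.

\paragraph{Projected Panels}
Let \(\Gamma_T=p(T)\) and \(\kappa_T=\operatorname{sign}(\n_T\cdot\n)\) on
\(\Gamma_T\). In positively oriented orthonormal coordinates on \(T\) we have
\(\partial_1p\times\partial_2p=J_T\,\n\circ p\), where \(J_T\) is bounded and has
the sign \(\kappa_T\circ p\). The fibres of \(p\) are straight segments, so \(p\)
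is injective on \(\{J_T\neq0\}\). Hence
\begin{equation}\label{eq:pullback}
\int_{\Gamma_T}\kappa_Tf=\int_T(f\circ p)J_T,\qquad
\int_{\Gamma_T}f=\int_T(f\circ p)|J_T|.
\end{equation}
By (G1), each normal segment of \(\Gamma\) starts in \(\Omega_h\) and ends outside
it. Counting its exits and entries gives
\begin{equation}\label{eq:degree}
\bigcup_T\Gamma_T=\Gamma,\qquad
\sum_T\kappa_T1_{\Gamma_T}=1\quad\text{almost everywhere on }\Gamma.
\end{equation}
The map \(p\) need not be injective on \(\Gamma_h\).

For an edge \(e\subset\partial T\) with positively oriented arclength
parametrisation \(x(\tau)\), let \(W_{T,e}\) be the parametrised surface
\[
W(\tau,t)=x(\tau)+t\big(p(x(\tau))-x(\tau)\big),\quad 0\le t\le1,\qquad
d\mathbf S=\partial_\tau W\times\partial_tW\,d\tau\,dt.
\]
Apply Stokes' theorem on \(T\times[0,1]\) to the pull-back under
\((x,t)\mapsto x+t(p(x)-x)\); this does not require injectivity. For a
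divergence-free field \(F\) it gives
\begin{equation}\label{eq:prism}
\int_TF\cdot\n_T=\int_{\Gamma_T}\kappa_TF\cdot\n
+\sum_{e\subset\partial T}\int_{W_{T,e}}F\cdot d\mathbf S.
\end{equation}

\paragraph{The Harmonic Extension}
Fix \(k\ge1\), and let \(\mathbb H_k\) denote the harmonic polynomials of degree at
most \(k\). For \(w\in\mathbb P_k(T)\), \(\lambda\in\mathbb P_{k-1}(T)\) and \(\xi\)
in the plane of \(T\), put
\begin{equation}\label{eq:CK}
H_T(\lambda,w)(\xi+t\n_T)=\sum_{j\ge0}\Big(\frac{t^{2j}}{(2j)!}(-\Delta_T)^jw(\xi)
+\frac{t^{2j+1}}{(2j+1)!}(-\Delta_T)^j\lambda(\xi)\Big),
\end{equation}
where \(\Delta_T\) is the Laplacian of that plane. The sum is finite. Comparing
powers of \(t\) shows that it is the only element of \(\mathbb H_k\) with Cauchy
data \((\lambda,w)\) on \(T\). Its first two terms, \(w+t\lambda\), form the
correction of \cite{BHL26}.

\subsection{The Discrete Method}

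\paragraph{Spaces}
Let \(x_T\) be the centroid of \(T\), and put
\[
B_T=B(x_T,(2C_\rho+3)h),\qquad B_T^+=B(x_T,(2C_\rho+4)h),\qquad t_h=(3C_\rho+5)h.
\]
The closures of these balls lie in \(\Sigma_{t_h}\), and by (G2) they have bounded
overlap. By \eqref{eq:degree}, the \(B_T\) cover \(\Omega\setminus\Omega_h\).

Let \(\mathcal W_h\) be the space of families \(q=(q_T)\) such that \(q_T\) is
harmonic with bounded gradient in \(B_T\) and the restrictions \(q_T|_T\) form a
continuous function \(w_q\) on \(\Gamma_h\). Put
\(\lambda_q|_T=\partial_{\n_T}q_T\). We apply \(\mathcal S_h\), \(\omega_h\) and
\(\mathcal U\) to \(q\) through \((\lambda_q,w_q)\). A function harmonic in
\(\Sigma_{t_h}\) is identified with the family of its restrictions. The discrete
space is
\[
\mathcal V_h=\{q\in\mathcal W_h:\ q_T\in\mathbb H_k\text{ for all }T\}.
\]
By \eqref{eq:CK}, the map \(q\mapsto(\lambda_q,w_q)\) identifies \(\mathcal V_h\)
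with the usual pairs of discontinuous \(P_{k-1}\) fluxes and continuous \(P_k\)
traces.

\paragraph{Bilinear Form and Load}
Let \(\bar q_e\) be the mean of the \(q_T\) over the panels that contain the edge
\(e\). Define
\begin{align*}
a(q,r)&=\sum_T\int_{\Gamma_T}\kappa_T\,q_T\,\partial_\n r_T,\\
c(q,r)&=\sum_T\sum_{e\subset\partial T}\int_{W_{T,e}}
(\bar q_e\nabla r_T-r_T\nabla\bar q_e)\cdot d\mathbf S,\\
\mathcal B_h(q,r)&=\tfrac12\big(a(q,r)+a(r,q)-c(q,r)-c(r,q)\big).
\end{align*}
Let \(\sim\) be a symmetric relation on panels such that
\[
\Gamma_T\cap\Gamma_{T'}\ne\emptyset\ \Longrightarrow\ T\sim T'
\ \Longrightarrow\ |x_T-x_{T'}|\le(2C_\rho+2)h.
\]
The last condition itself defines such a relation. If \(p\) is injective on
\(\Gamma_h\), it suffices to take the panels that share a vertex. The penalty is
\begin{equation}\label{eq:penalty}
\mathcal J_h(q,r)=h^{-1}\sum_T\int_{\Gamma_T}q_Tr_T
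+h^{-2}\sum_{T\sim T'}\int_{B(x_T,h)}(q_T-q_{T'})(r_T-r_{T'}),
\end{equation}
where the second sum runs over ordered pairs. For \(\sigma>0\) and
\(f\in L^2(\Gamma)\), set
\[
\mathcal A_h=\mathcal S_h+\mathcal B_h+\sigma\mathcal J_h,\qquad
\mathcal L_f(r)=\sum_T\int_{\Gamma_T}f\,(\kappa_T\partial_\n r_T+\sigma h^{-1}r_T).
\]

\paragraph{Discrete Problem}
Find \(q_h\in\mathcal V_h\) such that
\begin{equation}\label{eq:method}
\mathcal A_h(q_h,r)=\mathcal L_g(r)\qquad\forall r\in\mathcal V_h.
\end{equation}
We write \((\lambda_h,u_h)\) for the Cauchy data of \(q_h\). The solution is
approximated by \(\tilde u_h=\mathcal U(\lambda_h,u_h)\) in \(\Omega_h\), and by the
polynomials \(q_{h,T}\) in the gap. The forms \(\mathcal B_h\) and \(\mathcal J_h\)
are sparse and have no singular kernel. By \eqref{eq:pullback}, their surface terms
are integrals over flat panels. The integrands on \(W_{T,e}\) are polynomials in
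\(t\), and the integrals over balls are explicit. We assume exact integration.

\subsection{Penalty Choice and Resulting Rates}

We take \(\sigma\) fixed and at least as large as the threshold \(\sigma_0\) of
Proposition~\ref{prop:coercive}. Remark~\ref{rem:sigma} explains how to choose it
without knowing \(\sigma_0\). Table~\ref{tab:rates} compares the resulting orders
with \eqref{eq:old}.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Surrogate & Energy, \cite{BHL26} & Energy, \eqref{eq:method} & Interior points, \eqref{eq:method}\\
\midrule
interior, \(\delta_h\simeq h^2\) & \(\min(k+\frac12,\frac72)\) & \(k+\frac12\) & \(2k+1\)\\
interior, \(\delta_h\simeq h\) & \(\frac32\) & \(k+\frac12\) & \(2k+1\)\\
exterior, crossing or cut & not covered & \(k+\frac12\) & \(2k+1\)\\
\bottomrule
\end{tabular}
\caption{Proved orders in \(h\) for \(P_k/P_{k-1}\) elements and smooth data.}
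\label{tab:rates}
\end{table}

\section{Stability and Error Estimates}\label{sec:analysis}

\subsection{Conventions and Norms}

We assume (G1)--(G3) and take \(h\) small enough that \(\Sigma_{(k+1)t_h}\) lies in
a fixed tubular neighbourhood of \(\Gamma\). Constants depend only on
\(\Omega,k,C_\rho,C_1,c_1\), and on \(\sigma\) in estimates that involve
\(\mathcal A_h\), \(\mathcal L_f\) or \(q_h\). By (G1) and (G2),
\(\#\mathcal T_h\le Ch^{-2}\). For \(q\in\mathcal W_h\), put
\begin{gather*}
|q_T|_T^2=h\|q_T\|_{L^\infty(B_T)}^2+h^3\|\nabla q_T\|_{L^\infty(B_T)}^2,\\
N(q)^2=\sum_T|q_T|_T^2,\qquad \tnorm q^2=\|\lambda_q\|_V^2+N(q)^2.
\end{gather*}
Trace errors are measured by
\[
\|(\mu,v)\|_h^2=\langle V\mu,\mu\rangle+\langle Dv,v\rangle
+h^{-1}\|v\|_{\Gamma_h}^2+h\|\mu\|_{\Gamma_h}^2.
\]
Under the standing assumptions of \cite{BHL26}, this controls the norm in which
\eqref{eq:old} is proved, namely
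\begin{equation}\label{eq:Bnorm}
\tnorm{(\mu,v)}_{\mathcal B}=\|\mu\|_{H^{-1/2}(\Gamma_h)}+\|v\|_{H^{1/2}(\Gamma_h)}
+\|\gamma^{1/2}v\|_{\Gamma_h}+\|\rho^{1/2}\mu\|_{\Gamma_h}.
\end{equation}

The sets \(T\), \(\Gamma_T\) and \(W_{T,e}\) have area at most \(Ch^2\), and each
local integral is taken inside the balls of the panels it involves. Hence, for
\(q,r\in\mathcal W_h\),
\begin{gather}
h^{-1}\|w_q\|_{\Gamma_h}^2+h\|\curl_hw_q\|_{\Gamma_h}^2+h\|\lambda_q\|_{\Gamma_h}^2
\le CN(q)^2,\label{eq:traces}\\
|\mathcal B_h(q,r)|+|\mathcal J_h(q,r)|\le CN(q)N(r),\qquad
|\mathcal L_f(r)|\le Ch^{-1/2}\|f\|_\Gamma N(r).\label{eq:local}
\end{gather}
The nonlocal terms are bounded in Lemma~\ref{lem:operators}:
\begin{equation}\label{eq:operators}
\langle Dw_q,w_q\rangle\le CN(q)^2,\qquad
|\langle Kw_q,\lambda_r\rangle|\le CN(q)\tnorm r,\qquad
\|\mathcal Uq\|_{H^1(\Omega_h)}\le C\tnorm q.
\end{equation}
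It follows that
\begin{equation}\label{eq:continuity}
|\mathcal A_h(q,r)|\le C\tnorm q\,\tnorm r,\qquad
\|(\lambda_q,w_q)\|_h\le C\tnorm q\qquad\forall q,r\in\mathcal W_h.
\end{equation}

\subsection{Stability for Arbitrary Offsets of Order \texorpdfstring{$h$}{h}}

Every term of \(\mathcal A_h\) of uncertain sign contains a factor \(N(q)\). The
next lemma makes this factor small relative to the single-layer energy, up to the
penalty. It takes the place of a smallness condition on the offset.

\begin{lem}[Absorption]\label{lem:key}
For every \(\varepsilon>0\) there are \(C_\varepsilon,h_\varepsilon>0\) such that
\begin{equation}\label{eq:key}
N(q)^2\le\varepsilon\|\lambda_q\|_V^2+C_\varepsilon\mathcal J_h(q,q)
\qquad\forall q\in\mathcal V_h,\quad h\le h_\varepsilon.
\end{equation}
\end{lem}

\begin{proof}
We work on the scale \(\ell=Lh\), where \(L\ge8(C_\rho+1)\) is chosen at the end.
Constants \(C\) are independent of \(L\), while \(C_L\) may depend on it.

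\emph{Step 1: a single polynomial.} Let \(y\in\Gamma\), \(B=B(y,\ell)\) and
\(P\in\mathbb H_k\). We claim that, if \(\ell+1/L\) is sufficiently small, there is
\(\phi\in C_c^\infty(B)\) with \(\|\nabla\phi\|_B=1\) and
\(\|\phi\|_{L^\infty}\le C\ell^{-1/2}\) such that
\begin{equation}\label{eq:one}
\ell^{3/2}\|\nabla P\|_{L^\infty(B)}\le C\Big(\ell^{-1/2}\|P\|_{\Gamma\cap B}
+\int_{\Omega_h}\nabla P\cdot\nabla\phi\Big).
\end{equation}
Rescale \(B\) to the unit ball, with \(\n(y)=e_3\). Put \(B^-=B\cap\{x_3<0\}\) and
\(\Pi=\{x_3=0,\ |x|<1/2\}\). Fix a nonnegative \(\chi\in C_c^\infty(B)\) with
\(\chi(0)>0\). Then
\[
P\mapsto\|P\|_\Pi+\max\Big\{\int_{B^-}\nabla P\cdot\nabla\phi:\
\phi\in\chi\,\mathbb P_{k-1}(\R^3),\ \|\nabla\phi\|_B=1\Big\}
\]
is a norm on \(\mathbb H_k\). Indeed, if it vanishes, then \(P=0\) on the plane
\(x_3=0\), and Green's formula with \(\phi=\chi\,\partial_3P\) gives
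\(\partial_3P=0\) there as well. Thus \(P=0\) by uniqueness in \eqref{eq:CK}. This
norm therefore bounds \(\|\nabla P\|_{L^\infty(B)}\) up to a constant.

Over \(\Pi\), the rescaled \(\Gamma\) is a graph of height at most \(C\ell\), so
\(\|P\|_\Pi\le\|P\|_{\Gamma\cap B}+C\ell\|\nabla P\|_{L^\infty(B)}\). By (G1), the
rescaled \(\Omega_h\cap B\) differs from \(B^-\) only in the slab
\(|x_3|\le C(\ell+1/L)\). The test functions are bounded in \(W^{1,\infty}\), so
replacing \(B^-\) by \(\Omega_h\cap B\) costs at most
\(C(\ell+1/L)\|\nabla P\|_{L^\infty(B)}\). Absorbing the two errors and scaling back
proves \eqref{eq:one}.

\emph{Step 2: one polynomial per patch.} Take a maximal \(\ell/2\)-separated set
\(\{y_i\}\subset\Gamma\), and put \(B_i=B(y_i,\ell)\). Let \(\mathcal T_i\) consist
of the panels with \(\Gamma_T\cap B(y_i,2\ell)\ne\emptyset\). It contains every
panel that meets \(B_i\), and \(B_T\subset B(y_i,3\ell)\) for
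\(T\in\mathcal T_i\). By (G1) and (G2), \(\#\mathcal T_i\le CL^2\). Let
\(\mathcal J_i\) be the sum of those terms of \(\mathcal J_h(q,q)\) that involve
only panels of \(\mathcal T_i\). The balls \(B(y_i,3\ell)\) have bounded overlap, so
\(\sum_i\mathcal J_i\le C\mathcal J_h(q,q)\).

For small \(\ell\) the set \(\Gamma\cap B(y_i,2\ell)\) is connected. It is covered
by the closed sets \(\Gamma_T\), \(T\in\mathcal T_i\), and each of them meets it.
Hence any two panels of \(\mathcal T_i\) are joined by a \(\sim\)-chain in
\(\mathcal T_i\). Let \(P_i\) be any one of the polynomials \(q_T\),
\(T\in\mathcal T_i\). For polynomials of degree \(k\), the \(L^2\) norm on
\(B(x_T,h)\) controls all scaled norms on \(B(y_i,3\ell)\), with a constant
\(C_L\). Summing along chains, and then using the first term of
\eqref{eq:penalty}, we obtain
\begin{equation}\label{eq:chain}
\sum_{T\in\mathcal T_i}|q_T-P_i|_T^2\le C_L\mathcal J_i,\qquad
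h^{-1}\|P_i\|_{\Gamma\cap B_i}^2\le C_L\mathcal J_i.
\end{equation}
Let \(\phi_i\) be the test function of Step 1 for \(P_i\) and \(B_i\). Green's
formula, \eqref{eq:chain} and \eqref{eq:V} give
\[
\int_{\Omega_h}\nabla P_i\cdot\nabla\phi_i=\langle\partial_{\n_h}P_i,\phi_i\rangle
\le\langle\lambda_q,\phi_i\rangle+C_L\mathcal J_i^{1/2}
\le\|\nabla\Psi_{SL}\lambda_q\|_{B_i}+C_L\mathcal J_i^{1/2}.
\]
Thus \eqref{eq:one} and \eqref{eq:chain} yield
\begin{equation}\label{eq:gradP}
\ell^3\|\nabla P_i\|_{L^\infty(B_i)}^2
\le C\|\nabla\Psi_{SL}\lambda_q\|_{B_i}^2+C_L\mathcal J_i.
\end{equation}

\emph{Step 3: summation.} Let \(\mathcal T_i^0\subset\mathcal T_i\) consist of the
panels with \(p(x_T)\in B(y_i,\ell/2)\). Every panel belongs to some
\(\mathcal T_i^0\). For \(T\in\mathcal T_i^0\) we have \(B_T\subset B_i\), and
\(\Gamma\cap B_T\) has area at least \(ch^2\). Comparing \(P_i\) with its values on
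\(\Gamma\cap B_T\) gives
\[
|P_i|_T^2\le Ch^{-1}\|P_i\|_{\Gamma\cap B_T}^2+Ch^3\|\nabla P_i\|_{L^\infty(B_i)}^2.
\]
There are at most \(CL^2\) such panels, and \(L^2h^3=\ell^3/L\). By
\eqref{eq:chain} and \eqref{eq:gradP},
\[
\sum_{T\in\mathcal T_i^0}|q_T|_T^2
\le\frac CL\|\nabla\Psi_{SL}\lambda_q\|_{B_i}^2+C_L\mathcal J_i.
\]
Summing over \(i\) gives
\(N(q)^2\le CL^{-1}\|\lambda_q\|_V^2+C_L\mathcal J_h(q,q)\). Choose \(L\) large, and
then \(h_\varepsilon\) so that \(Lh_\varepsilon\) is small.
\end{proof}

\begin{prop}[Coercivity]\label{prop:coercive}
There are \(\sigma_0\ge1\) and \(h_0,\alpha>0\) such that, for \(\sigma\ge\sigma_0\)
and \(h\le h_0\),
\begin{equation}\label{eq:coercive}
\mathcal A_h(q,q)\ge\tfrac12\|\lambda_q\|_V^2+\mathcal J_h(q,q)\ge\alpha\tnorm q^2
\qquad\forall q\in\mathcal V_h.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:local}, \eqref{eq:operators} and Young's inequality,
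\[
\mathcal A_h(q,q)\ge\tfrac34\|\lambda_q\|_V^2-C_*N(q)^2+\sigma\mathcal J_h(q,q),
\]
with \(C_*\) independent of \(\sigma\). Apply Lemma~\ref{lem:key} with
\(\varepsilon=1/(4C_*)\), and put \(\sigma_0=1+C_*C_\varepsilon\). This proves the
first inequality. The second follows from the same lemma.
\end{proof}

\begin{rem}[Choosing the penalty]\label{rem:sigma}
The error analysis uses only an upper bound on \(\sigma\) and the first inequality
in \eqref{eq:coercive}, which can be tested on the assembled matrices. Doubling
\(\sigma\) from \(1\) until this inequality holds therefore stops at some
\(\sigma\le2\sigma_0\), and gives all estimates below with uniform constants.
\end{rem}

\subsection{Consistency}

\begin{lem}\label{lem:consistency}
Let \(z\) be harmonic in \(\Omega^{t_h}\), and let \(x_0\in\Omega^{-t_h}\). For every
\(r\in\mathcal W_h\),
\[
\mathcal A_h(z,r)=\mathcal L_z(r),\qquad
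\mathcal A_h(G_{x_0},r)=\mathcal L_{G_{x_0}}(r)-\mathcal Ur(x_0).
\]
\end{lem}

\begin{proof}
Let \(\zeta\) be either \(z\) or \(G_{x_0}\). The field
\(\zeta\nabla r_T-r_T\nabla\zeta\) is divergence-free in \(B_T\), so
\eqref{eq:prism} gives
\[
\omega_h(\zeta,r)=a(\zeta,r)-a(r,\zeta)+c(\zeta,r).
\]
In \(c(r,\zeta)\), the integrand on \(W_{T,e}\) depends only on \(e\). The
orientations cancel, so \(c(r,\zeta)=0\). Therefore
\(\frac12\omega_h(\zeta,r)+\mathcal B_h(\zeta,r)=a(\zeta,r)\). The jump terms in
\(\mathcal J_h(\zeta,r)\) vanish, and hence
\(a(\zeta,r)+\sigma\mathcal J_h(\zeta,r)=\mathcal L_\zeta(r)\). The result now
follows from \eqref{eq:calderon}.
\end{proof}

\subsection{Approximation and a Harmonic Comparison Function}

\paragraph{Interpolation}
Let \(z\) be harmonic in \(\Sigma_{t_h}\), and let \(\pi_T\in\mathbb H_k\) be its
Taylor polynomial of degree \(k\) at \(x_T\). Define \(I_hz\in\mathcal V_h\) by its
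Cauchy data. The trace on \(T\) is the restriction of the degree-\(k\) Lagrange
interpolant of \(z\) on \(\widehat T\); these traces are continuous by (G3). The
flux is \(\partial_{\n_T}\pi_T+c_T\), where \(c_T\) is the mean of
\(\partial_{\n_T}(z-\pi_T)\) over \(T\).

\begin{lem}\label{lem:interp}
We have
\(\tnorm{z-I_hz}^2\le Ch^{2k+3}\sum_T\|D^{k+1}z\|_{L^\infty(B_T)}^2\).
\end{lem}

\begin{proof}
On the plane of \(T\), the harmonic polynomial \((I_hz)_T-\pi_T\) has flux \(c_T\),
and its trace is the Lagrange interpolant of \(z-\pi_T\). By (G3), this interpolant
is bounded on the intersection of the plane with \(B_T\) by
\(C\|z-\pi_T\|_{L^\infty(B_T)}\). Also
\(|c_T|\le\|\nabla(z-\pi_T)\|_{L^\infty(B_T)}\). Scaling in \eqref{eq:CK} and
Taylor's theorem give
\[
|z-(I_hz)_T|_T\le C|z-\pi_T|_T\le Ch^{k+3/2}\|D^{k+1}z\|_{L^\infty(B_T)}.
\]
The flux \(\mu\) of \(z-I_hz\) has mean zero on each panel. If \(\phi_T\) denotes the
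mean of \(\phi\) over \(B_T\), the trace and Poincar\'e inequalities on \(B_T\) give
\[
\langle\mu,\phi\rangle=\sum_T\int_T\mu(\phi-\phi_T)
\le Ch^{1/2}\|\mu\|_{\Gamma_h}\|\nabla\phi\|_{\R^3}.
\]
Hence \(\|\mu\|_V\le CN(z-I_hz)\), by \eqref{eq:V} and \eqref{eq:traces}.
\end{proof}

\paragraph{The Comparison Function}
The solution \(u\) need not continue harmonically across \(\Gamma\), so
Lemma~\ref{lem:consistency} does not apply to it. We replace it, in the analysis
only, by a nearby function that is harmonic in \(\Omega^{t_h}\). First extend \(u\)
by reflection: put \(Eu=u\) in \(\Omega\) and
\[
Eu(y+t\n(y))=\sum_{i=1}^{k+1}b_i\,u(y-it\n(y)),\qquad y\in\Gamma,\quad0<t<t_h,
\]
where \(\sum_ib_i(-i)^j=1\) for \(0\le j\le k\). If \(u\in H^m(\Omega)\) with
\(1\le m\le k+1\), then \(Eu\in H^m(\Omega^{t_h})\) and
\begin{equation}\label{eq:reflection}
\|Eu\|_{H^m(\Sigma_{t_h})}\le C\|u\|_{H^m(\Omega\cap\Sigma_{(k+1)t_h})}.
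\end{equation}
Let \(\psi=\psi_u\in H_0^1(\Omega^{t_h})\) be the function for which
\[
u^*:=Eu+\psi
\]
is harmonic in \(\Omega^{t_h}\). Then \(\psi\) is harmonic in \(\Omega\), and both
\(u^*\) and \(\psi\) depend linearly on \(u\).

\begin{lem}\label{lem:comparison}
Let \(u\in H^s(\Omega)\) be harmonic, with \(1\le s\le k+3/2\). Then
\begin{equation}\label{eq:comparison}
\|\psi\|_{H^1(\Omega^{t_h})}+h^{-1}\|\psi\|_{\Sigma_{t_h}}+h^{-1/2}\|\psi\|_\Gamma
+\tnorm{u^*-I_hu^*}\le Ch^{s-1}\|u\|_{H^s(\Omega)}.
\end{equation}
If \(s\ge2\), the same bound holds for \(h\|\Delta\psi\|_{\Omega^{t_h}}\).
\end{lem}

\begin{proof}
For an integer \(1\le m\le k+1\), put
\(M_m=h^{m-1}\|u\|_{H^m(\Omega\cap\Sigma_{(k+1)t_h})}\). We first bound the left
side by \(CM_m\). Friedrichs' inequality and integration along normals from
\(\partial\Omega^{t_h}\) give
\begin{equation}\label{eq:poincare}
\|\psi\|_{H^1(\Omega^{t_h})}+h^{-1}\|\psi\|_{\Sigma_{t_h}}+h^{-1/2}\|\psi\|_\Gamma
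\le C\|\nabla\psi\|_{\Omega^{t_h}}.
\end{equation}
Let \(\chi\) vanish in \(\Omega^{-t_h}\), equal one outside \(\Omega^{-t_h/2}\), and
satisfy \(0\le\chi\le1\) and \(|\nabla\chi|\le C/h\). Since
\((1-\chi)\psi\in H_0^1(\Omega)\) and \(u\) is harmonic,
\[
\|\nabla\psi\|_{\Omega^{t_h}}^2=-\int\nabla Eu\cdot\nabla\psi
=-\int\nabla Eu\cdot\nabla(\chi\psi)\le CM_1\|\nabla\psi\|_{\Omega^{t_h}}.
\]
For \(m\ge2\), the function \(f=\Delta Eu=-\Delta\psi\) belongs to
\(H^{m-2}(\Sigma_{t_h})\) and vanishes in \(\Omega\). Applying Poincar\'e's
inequality \(m-2\) times along the normals gives
\(h\|f\|_{\Sigma_{t_h}}\le CM_m\). Then
\(\|\nabla\psi\|_{\Omega^{t_h}}^2=\int f\psi\) and \eqref{eq:poincare} give
\(\|\nabla\psi\|_{\Omega^{t_h}}\le CM_m\).

Let \(\eta_h\) be a standard radial mollifier supported in \(B(0,h)\). By the mean
value property, \(u^*=\eta_h*Eu+\eta_h*\psi\) in \(B_T\). Placing \(m\) derivatives
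on \(Eu\), one on \(\psi\), and the rest on \(\eta_h\), we find
\[
h^{k+3/2}\|D^{k+1}u^*\|_{L^\infty(B_T)}
\le C\big(h^{m-1}\|D^mEu\|_{B_T^+}+\|\nabla\psi\|_{B_T^+}\big).
\]
Lemma~\ref{lem:interp} and \eqref{eq:reflection} now give
\(\tnorm{u^*-I_hu^*}\le CM_m\).

The cases \(m=1\) and \(m=2\) prove the assertions for \(s=1\) and \(s=2\).
Lemma~\ref{lem:strip}, applied to the derivatives of \(u\) of order at most
\(k+1\), gives \(M_{k+1}\le Ch^{k+1/2}\|u\|_{H^{k+3/2}(\Omega)}\). This proves the
assertions for \(s=k+3/2\).

For intermediate \(s\), recall that
\(\|u\|_{H^s(\Omega)}\simeq\|u\|_{H^{s-1/2}(\Gamma)}\) for harmonic \(u\) and
\(s\ge1\) \cite{LM72}. Split the boundary values into the parts with
Laplace--Beltrami eigenvalues above and at most \(h^{-2}\), and let \(u_0,u_1\) be
their harmonic extensions. For \(1\le s_0\le s\le s_1\),
\[
h^{s_0-1}\|u_0\|_{H^{s_0}(\Omega)}+h^{s_1-1}\|u_1\|_{H^{s_1}(\Omega)}
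\le Ch^{s-1}\|u\|_{H^s(\Omega)}.
\]
Linearity and the endpoint estimates complete the proof.
\end{proof}

\subsection{Convergence Rates}

\begin{thm}[Optimal order on flat panels]\label{thm:main}
Let \(k\ge1\), and assume (G1)--(G3) with any \(C_\rho>0\). Fix
\(\sigma\ge\sigma_0\), and let \(h\le h_0\). Then the matrix of \eqref{eq:method} is
symmetric positive definite, and
\(\|\tilde u_h\|_{H^1(\Omega_h)}\le C\|u\|_{H^1(\Omega)}\). If the solution of
\eqref{eq:pde} belongs to \(H^s(\Omega)\), with \(1\le s\le k+3/2\), the following
estimates hold.
\begin{itemize}
\item[(i)] The error in the domain satisfies
\[
\|u-\tilde u_h\|_{H^1(\Omega\cap\Omega_h)}
+\Big(\sum_T\|u-q_{h,T}\|_{H^1(\Omega\cap B_T)}^2\Big)^{1/2}
\le Ch^{s-1}\|u\|_{H^s(\Omega)}.
\]
\item[(ii)] If \(\Omega_h\subset\Omega\) and \(s\ge2\), the error in the Cauchy data
satisfies
\[
\|(\partial_{\n_h}u-\lambda_h,\,u-u_h)\|_h\le Ch^{s-1}\|u\|_{H^s(\Omega)}.
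\]
\item[(iii)] For every compact \(\mathcal K\subset\Omega\) there is
\(C_{\mathcal K}\) such that, once \(\mathcal K\subset\Omega^{-2t_h}\),
\[
\max_{\mathcal K}|u-\tilde u_h|\le C_{\mathcal K}h^{s+k-1/2}\|u\|_{H^s(\Omega)}.
\]
\end{itemize}
For \(s=k+3/2\), the orders are \(k+1/2\) in (i) and (ii), and \(2k+1\) in (iii).
\end{thm}

\begin{proof}
Symmetry is built into \(\mathcal A_h\), and definiteness is
Proposition~\ref{prop:coercive}. Put \(e=u^*-q_h\) and
\(M=h^{s-1}\|u\|_{H^s(\Omega)}\). Since \(u^*=g+\psi\) on \(\Gamma\),
Lemma~\ref{lem:consistency} gives
\begin{equation}\label{eq:galerkin}
\mathcal A_h(e,r)=\mathcal L_\psi(r)\qquad\forall r\in\mathcal V_h.
\end{equation}
For \(\theta=I_hu^*-q_h\), we use \eqref{eq:coercive}, \eqref{eq:continuity},
\eqref{eq:local} and \eqref{eq:comparison} to obtain
\[
\alpha\tnorm\theta^2\le\mathcal A_h(I_hu^*-u^*,\theta)+\mathcal L_\psi(\theta)
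\le CM\tnorm\theta.
\]
Consequently
\begin{equation}\label{eq:e}
\tnorm e\le CM.
\end{equation}

\emph{Proof of (i) and of the stability bound.} In \(\Omega_h\) we have
\(\mathcal Ue=u^*-\tilde u_h\). By \eqref{eq:operators} and the definition of \(N\),
\[
\|u^*-\tilde u_h\|_{H^1(\Omega_h)}^2+\sum_T\|u^*-q_{h,T}\|_{H^1(B_T)}^2\le CM^2.
\]
Since \(u=u^*-\psi\) in \(\Omega\), estimate \eqref{eq:comparison} gives (i). Taking
\(s=1\) and using \(\|u^*\|_{H^1(\Omega^{t_h})}\le C\|u\|_{H^1(\Omega)}\) gives the
stability bound.

\emph{Proof of (ii).} By \eqref{eq:continuity} and \eqref{eq:e}, it suffices to show
that \(\|(\partial_{\n_h}\psi,\psi)\|_h\le CM\). The trace inequality on \(B_T\) and
the scaled interior \(H^2\) estimate give
\[
h^{-1}\|\psi\|_T^2+h\|\nabla\psi\|_T^2
\le C\big(h^{-2}\|\psi\|_{B_T^+}^2+\|\nabla\psi\|_{B_T^+}^2
+h^2\|\Delta\psi\|_{B_T^+}^2\big).
\]
By Lemma~\ref{lem:comparison}, the sum over \(T\) is at most \(CM^2\). This bounds
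the two weighted terms and, by \eqref{eq:D}, also \(\langle D\psi,\psi\rangle\).
Finally, \(\psi\) is harmonic in \(\Omega_h\subset\Omega\), so
\(\langle\partial_{\n_h}\psi,\phi\rangle=\int_{\Omega_h}\nabla\psi\cdot\nabla\phi\).
Hence \(\|\partial_{\n_h}\psi\|_V\le\|\nabla\psi\|_\Omega\le CM\).

\emph{Proof of (iii).} We use a duality argument, and allow constants to depend on
\(\mathcal K\). For \(x_0\in\mathcal K\), let \(z\) be harmonic in \(\Omega\) with
\(z=G_{x_0}\) on \(\Gamma\). Then \(\|z\|_{H^{k+3/2}(\Omega)}\le C\). Put
\(Z=G_{x_0}-z^*\), so that \(Z=-\psi_z\) on \(\Gamma\). Apply
Lemma~\ref{lem:comparison} to \(z\) and Lemma~\ref{lem:interp} to \(G_{x_0}\).
Since \(\#\mathcal T_h\le Ch^{-2}\), this gives
\begin{equation}\label{eq:dual}
\tnorm{Z-I_hZ}+\|\nabla\psi_z\|_\Omega+h^{-1/2}\|\psi_z\|_\Gamma\le Ch^{k+1/2}.
\end{equation}
By Lemma~\ref{lem:consistency} and symmetry,
\(\mathcal Ue(x_0)=-\mathcal L_{\psi_z}(e)-\mathcal A_h(e,Z)\). Also
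\((u-\tilde u_h)(x_0)=\mathcal Ue(x_0)-\psi(x_0)\). Using \eqref{eq:galerkin} with
\(r=I_hZ\), we obtain
\[
(u-\tilde u_h)(x_0)=-\mathcal L_{\psi_z}(e)-\mathcal A_h(e,Z-I_hZ)
+\mathcal L_\psi(Z-I_hZ)-\big[\mathcal L_\psi(Z)+\psi(x_0)\big].
\]
The first three terms are bounded by \(Ch^{k+1/2}M\), by \eqref{eq:local},
\eqref{eq:continuity}, \eqref{eq:comparison}, \eqref{eq:e} and \eqref{eq:dual}.

For the bracket, note that \(G_{x_0}-z\) is the Green's function of \(\Omega\). Thus
\(\psi(x_0)=-\int_\Gamma\psi\,\partial_\n(G_{x_0}-z)\). In \(\Omega\) we have
\(Z=G_{x_0}-z-\psi_z\), where \(\psi_z\) is harmonic and smooth up to \(\Gamma\). By
\eqref{eq:degree} and Green's formula,
\[
\mathcal L_\psi(Z)+\psi(x_0)=-\int_\Omega\nabla\psi\cdot\nabla\psi_z
-\sigma h^{-1}\sum_T\int_{\Gamma_T}\psi\,\psi_z.
\]
By \eqref{eq:comparison} and \eqref{eq:dual}, this is also bounded by
\(Ch^{k+1/2}M\).
\end{proof}

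\section{Sharpness}\label{sec:sharp}

We first show that the geometry term in \eqref{eq:old} cannot be removed without
changing the method of \cite{BHL26}.

\begin{prop}[The first-order correction saturates]\label{prop:saturation}
Assume (G1)--(G3) and the standing assumptions of \cite[Section 4.1]{BHL26}.
Suppose that \(\|\n_h-\n\circ p\|_{L^\infty(\Gamma_h)}\to0\), and that
\(\int_T\rho^2\ge c\,\delta_h^2|T|\) for every panel. For \(u=x_1x_2\), every
\(k\ge1\) and small \(h\), the trace error \(e^{(1)}\) of the method of
\cite{BHL26} satisfies
\[
\tnorm{e^{(1)}}_{\mathcal B}\ge c'\gamma^{1/2}\delta_h^2.
\]
\end{prop}

\begin{proof}
It is shown in \cite[Sections 4.2 and 4.3]{BHL26} that the form
\(\mathcal A^{(1)}\) of that method is uniformly bounded in the norm
\eqref{eq:Bnorm}, and that
\(\mathcal A^{(1)}(e^{(1)},(0,v_h))=-\gamma\langle r_h,v_h\rangle\) for discrete
\(v_h\). Here \(r_h\) is the first-order Taylor remainder along \(\n_h\). For our
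\(u\), it equals \(\rho^2n_{h,1}n_{h,2}\).

Let \(v_h\) be the piecewise linear interpolant of
\(\varphi=\partial_1d\,\partial_2d\). Then
\(\tnorm{(0,v_h)}_{\mathcal B}\le C\gamma^{1/2}\), and
\[
\langle r_h,v_h\rangle=\sum_T\varphi(x_T)^2\int_T\rho^2+o(\delta_h^2)
\ge c\,\delta_h^2\int_\Gamma(n_1n_2)^2+o(\delta_h^2).
\]
The last integral is positive, since \(\n\) takes every value on the unit sphere.
Hence \(\gamma\delta_h^2\le C\gamma^{1/2}\tnorm{e^{(1)}}_{\mathcal B}\).
\end{proof}

The hypotheses hold for shape-regular quasiuniform convex polyhedra inscribed in a
sphere, with \(\delta_h\simeq h^2\). The first-order correction is then limited to
order \(7/2\) for every \(k\). In contrast, \eqref{eq:method} reproduces every
solution in \(\mathbb H_k\) exactly, by Lemma~\ref{lem:consistency}.

Next we show that the outer inclusion in (G1) cannot be relaxed for any method
that represents the solution stably by a harmonic function in \(\Omega_h\).

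\begin{prop}[The exterior range is maximal]\label{prop:range}
Let \(\Omega\) be the unit ball and \(\Omega_h\supset B(0,1+\delta)\), with
\(0<\delta\le1\). Let \(s>1\) and \(C_0\ge1\). Suppose that for every harmonic
polynomial \(u\) there is a function \(U\), harmonic in \(\Omega_h\), with
\[
\|U\|_{H^1(\Omega_h)}\le C_0\|u\|_{H^1(\Omega)},\qquad
\|u-U\|_{H^1(\Omega)}\le C_0h^{s-1}\|u\|_{H^s(\Omega)}.
\]
Then \(\delta\le Ch\), where \(C\) depends only on \(C_0\) and \(s\).
\end{prop}

\begin{proof}
Let \(u\) be homogeneous of degree \(j=\lceil\delta^{-1}\log_2(2C_0)\rceil\), with
\(\|u\|_{H^1(\Omega)}=1\). Then \(\|u\|_{H^s(\Omega)}\le Cj^{s-1}\). Homogeneous
harmonic polynomials of different degrees are \(H^1\)-orthogonal on every ball
centred at the origin. The degree-\(j\) component \(U_j\) of \(U\) therefore
satisfies
\[
\|U_j\|_{H^1(\Omega)}\le(1+\delta)^{-j}\|U_j\|_{H^1(B(0,1+\delta))}
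\le C_0(1+\delta)^{-j}\le\tfrac12.
\]
Hence \(\frac12\le\|u-U\|_{H^1(\Omega)}\le C(hj)^{s-1}\), and \(j\le C/\delta\)
gives the result.
\end{proof}

\begin{rem}[The order \(k+1/2\)]
For shape-regular quasiuniform panels, the order in Theorem~\ref{thm:main}(ii) is
the best that the spaces allow. Fix a basis \(\{u_j\}\) of the homogeneous harmonic
polynomials of degree \(k+1\). On every plane, some \(u_j\) has exact degree
\(k+1\). Compactness and scaling give
\(\sum_j\inf_{v\in\mathbb P_k(T)}\|u_j-v\|_T^2\ge ch^{2k+2}|T|\). So for each \(h\),
some \(u_j\) has best-approximation error at least \(ch^{k+1/2}\) in
\(\|\cdot\|_h\).
\end{rem}

\section{Conclusions}\label{sec:conclusion}

Flat panels do not limit the order of a boundary element method for the Dirichlet
problem. After a sparse correction, every surrogate satisfying (G1)--(G3) gives
energy order \(k+1/2\) and interior order \(2k+1\), for every \(k\).

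The results are asymptotic and assume exact integration. The constants and the
threshold \(\sigma_0\) depend on \(k\) and \(C_\rho\), and the proof gives no
practical bound on them. We have not studied quadrature errors or the conditioning
of bases on degenerate cuts, and we report no computations.

\appendix
\section{Supporting Estimates}\label{sec:app}

\subsection{Operator Bounds without Lipschitz Charts}

\begin{lem}\label{lem:operators}
Assume (G1)--(G3). If \(w\) is continuous and panelwise \(H^1\), then
\begin{equation}\label{eq:D}
\langle Dw,w\rangle\le C\big(h^{-1}\|w\|_{\Gamma_h}^2+h\|\curl_hw\|_{\Gamma_h}^2\big).
\end{equation}
Moreover, \eqref{eq:operators} holds for all \(q,r\in\mathcal W_h\).
\end{lem}

\begin{proof}
Let \(\eta_h\ge0\) be a standard radial mollifier supported in \(B(0,h)\), and put
\[
F(x)=\int_{\Gamma_h}\eta_h(x-y)\,w(y)\,\n_h(y)\,dS_y.
\]
By (G2), \(\int_{\Gamma_h}\eta_h(x-y)\,dS_y\le Ch^{-1}\). The Cauchy--Schwarz
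inequality then gives \(\|F\|_{\R^3}\le Ch^{-1/2}\|w\|_{\Gamma_h}\).

For a vector field \(\Phi\in C_c^\infty(\R^3)\), the trace and Poincar\'e
inequalities on the balls \(B_T\) give
\(\|\Phi-\eta_h*\Phi\|_{\Gamma_h}\le Ch^{1/2}\|\nabla\Phi\|_{\R^3}\). The first
identity in \eqref{eq:stokes} remains valid for the present \(w\), so
\[
\langle\curl_hw,\Phi\rangle=\langle\curl_hw,\Phi-\eta_h*\Phi\rangle
-\int_{\R^3}F\cdot\curl\Phi.
\]
Since \(\langle Dw,w\rangle=\|\curl_hw\|_V^2\), formula \eqref{eq:V} proves
\eqref{eq:D}. With \eqref{eq:traces}, this gives the first bound in
\eqref{eq:operators}.

Now take \(w=w_q\). Split \(G=\eta_h*G+G^0\), and split the double-layer integral
accordingly as \(W^1+W^0\), both on and off \(\Gamma_h\). The smooth part is
\(W^1=-\operatorname{div}(G*F)\). It decays at infinity, and Plancherel's theorem
gives
\[
\|\nabla W^1\|_{\R^3}\le\|F\|_{\R^3}\le CN(q).
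\]
By Newton's theorem for radial masses, \(\nabla G^0(x)=\vartheta(|x|)\nabla G(x)\),
where \(0\le\vartheta\le1\) and \(\vartheta=0\) on \([h,\infty)\). A flat panel
subtends a solid angle of at most \(2\pi\), so
\(\int_T|\partial_{\n_T}G(x-y)|\,dS_y\le\frac12\) for every \(x\). Therefore
\[
|W^0(x)|\le\tfrac12\sum_{T:\ \operatorname{dist}(x,T)<h}\|w\|_{L^\infty(T)}.
\]
By (G2), this implies \(\|W^0\|_{\Gamma_h}\le Ch^{1/2}N(q)\) and
\(\|W^0\|_{\R^3}\le ChN(q)\). Using \eqref{eq:V} and \eqref{eq:traces}, we get
\[
|\langle Kw,\lambda_r\rangle|\le\|\nabla W^1\|_{\R^3}\|\lambda_r\|_V
+\|W^0\|_{\Gamma_h}\|\lambda_r\|_{\Gamma_h}\le CN(q)\tnorm r.
\]

Finally, \eqref{eq:V} and \eqref{eq:stokes} give
\(\|\nabla\mathcal Uq\|_{\Omega_h}\le\|\lambda_q\|_V+C\langle Dw,w\rangle^{1/2}\).
The \(L^2(\Omega_h)\) norm of \(\mathcal Uq=\Psi_{SL}\lambda_q-W^1-W^0\) is bounded
by the Sobolev inequality in \(\R^3\) for the first two terms, and by the estimate
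above for \(W^0\).
\end{proof}

\subsection{A Strip Estimate for Harmonic Functions}

The following endpoint estimate is a form of the classical trace theorem for
harmonic functions \cite{LM72}. It fails for general functions in
\(H^{1/2}(\Omega)\).

\begin{lem}\label{lem:strip}
If \(v\in H^{1/2}(\Omega)\) is harmonic, then
\(\|v\|_{\Omega\cap\Sigma_t}\le Ct^{1/2}\|v\|_{H^{1/2}(\Omega)}\) for all
sufficiently small \(t\).
\end{lem}

\begin{proof}
The interior gradient estimate for \(v-v(x)\) gives
\[
|d(x)|\,|\nabla v(x)|^2\le C\int_{B(x,|d(x)|/2)}\frac{|v(x)-v(y)|^2}{|x-y|^4}\,dy.
\]
Hence \(\int_\Omega|d|\,|\nabla v|^2\le C\|v\|_{H^{1/2}(\Omega)}^2\). Fix a cutoff
\(0\le\chi\le1\) that is supported in the tubular neighbourhood and equals one near
\(\Gamma\). For small \(\tau>0\), put \(\zeta=\chi\,(-d-\tau)\). In
\(\Omega^{-\tau}\) we have \(0\le\zeta\le|d|\) and \(|\Delta\zeta|\le C\). On its
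boundary, \(\zeta=0\) and \(\partial_\n\zeta=-1\). Green's formula and
\(\Delta(v^2)=2|\nabla v|^2\) give
\[
\int_{\partial\Omega^{-\tau}}v^2
=\int_{\Omega^{-\tau}}\big(2\zeta|\nabla v|^2-v^2\Delta\zeta\big)
\le C\|v\|_{H^{1/2}(\Omega)}^2.
\]
Integrate over \(0<\tau<t\).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACS22} N.~M. Atallah, C. Canuto, and G. Scovazzi, \emph{The high-order
shifted boundary method and its analysis}, Comput. Methods Appl. Mech. Engrg., 394
(2022), 114885.
\bibitem{BMPP22} S. Bertoluzza, M. Montardini, M. Pennacchio, and D. Prada,
\emph{The virtual element method on polygonal pixel-based tessellations},
arXiv:2206.03449.
\bibitem{BBS19} T. Betcke, E. Burman, and M.~W. Scroggs, \emph{Boundary element
methods with weakly imposed boundary conditions}, SIAM J. Sci. Comput., 41 (2019),
pp.~A1357--A1384.
\bibitem{BDT72} J.~H. Bramble, T. Dupont, and V. Thom\'ee, \emph{Projection methods
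for Dirichlet's problem in approximating polygonal domains with boundary-value
corrections}, Math. Comp., 26 (1972), pp.~869--879.
\bibitem{Bur10} E. Burman, \emph{Ghost penalty}, C. R. Math. Acad. Sci. Paris, 348
(2010), pp.~1217--1220.
\bibitem{BHL18} E. Burman, P. Hansbo, and M.~G. Larson, \emph{A cut finite element
method with boundary value correction}, Math. Comp., 87 (2018), pp.~633--657.
\bibitem{BHL26} E. Burman, P. Hansbo, and M.~G. Larson, \emph{Boundary value
correction for the boundary element method}, arXiv:2609.31555.
\bibitem{BHL26b} E. Burman, P. Hansbo, and M.~G. Larson, \emph{A cut finite element
method with boundary value correction for Robin, Neumann and interface conditions},
arXiv:2611.17445.
\bibitem{CPBG19} J. Cheung, M. Perego, P. Bochev, and M. Gunzburger,
\emph{Optimally accurate higher-order finite element methods on polytopial
approximations of domains with smooth boundaries}, Math. Comp., 88 (2019),
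pp.~2187--2219.
\bibitem{CLLS25} J.~H. Collins, K. Li, A. Lozinski, and G. Scovazzi, \emph{Gap-SBM:
A new conceptualization of the shifted boundary method with optimal convergence for
the Neumann and Dirichlet problems}, arXiv:2508.09613.
\bibitem{CLS23} J.~H. Collins, A. Lozinski, and G. Scovazzi, \emph{A penalty-free
shifted boundary method of arbitrary order}, arXiv:2306.12706.
\bibitem{FMM25} L.~M. Faria, P. Marchand, and H. Montanelli, \emph{Convergence rates
of curved boundary element methods for the 3D Laplace and Helmholtz equations},
arXiv:2507.13955.
\bibitem{LO19} C. Lehrenfeld and M. Olshanskii, \emph{An Eulerian finite element
method for PDEs in time-dependent domains}, ESAIM Math. Model. Numer. Anal., 53
(2019), pp.~585--614.
\bibitem{LM72} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value
Problems and Applications, Vol.~I}, Springer, 1972.
\bibitem{Lud17} G. Ludvigsson, K.~R. Steffen, S. Sticko, S. Wang, Q. Xia,
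Y. Epshteyn, and G. Kreiss, \emph{High-order numerical methods for 2D parabolic
problems in single and composite domains}, arXiv:1707.08459.
\bibitem{PFT17} C. P\'erez-Arancibia, L.~M. Faria, and C. Turc, \emph{Harmonic
density interpolation methods for high-order evaluation of Laplace layer potentials
in 2D and 3D}, arXiv:1711.04236.
\bibitem{SS11} S.~A. Sauter and C. Schwab, \emph{Boundary Element Methods},
Springer, 2011.
\bibitem{Ste08} O. Steinbach, \emph{Numerical Approximation Methods for Elliptic
Boundary Value Problems}, Springer, 2008.
\bibitem{ZV21} H. Zhu and S. Veerapaneni, \emph{High-order close evaluation of
Laplace layer potentials: A differential geometric approach}, arXiv:2105.12683.
\end{thebibliography}

\providecommand{\texorpdfstring}[2]{#1}
\end{document}
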